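\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{On the Inapproximability of Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lower bounds for {\em correlation clustering}, the problem of turning a graph into disjoint cliques with the fewest edge insertions and deletions. The best inapproximability constant known to us is $24/23\approx1.043$, proved by Cao et al.~\cite{C+24} with a randomized reduction. We show that Unique Games reduces to approximating the problem within any factor below
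\[
\tfrac32\left(1-\tfrac1\pi\arcsin\tfrac34\right)\approx1.095 .
\]
Without using Unique Games, we show that every factor below $21/20$ is NP-hard. Both reductions are deterministic. They turn the gap of a three-query test directly into a gap for packing cliques, much as Ashley et al.~\cite{A+09} turned H\aa stad's gap into one for packing triangles.
\end{abstract}

\section{Introduction}

Correlation clustering is a packing problem. One packs disjoint near-cliques into a graph, and pays for each edge that is left uncovered and each edge that is missing. We first define it, along with the covering problem through which our reductions pass. Its background comes afterwards.

\paragraph{Correlation Clustering (CC)~\cite{BBC04,SST04}}
The input is a simple undirected graph $G$. A {\em clustering} is a partition of the nodes. Its {\em cost} is the number of edges between different clusters plus the number of non-adjacent pairs inside clusters. We seek the minimum cost $\OPT(G)$. For a set $C$ of nodes, let $\gain(C)$ be the number of edges inside $C$ minus the number of non-adjacent pairs inside $C$. Then
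\begin{equation}\label{cost}
\text{cost}=|E(G)|-\sum_{\text{clusters }C}\gain(C).
\end{equation}

\paragraph{Covering a triple system}
A {\em triple system} is a finite set $X$ with an explicitly listed multiset $\cT$ of $M$ ordered triples of its elements. An element may be repeated within a triple. Let $d_x$ count all occurrences of $x$, and ignore elements with $d_x=0$. We write $\E_\cT$ for the average over $(x_1,x_2,x_3)\in\cT$, and $\E_\nu$ for the average over $X$ with weights $\nu(x)=d_x/(3M)$. The {\em score} of a function $f:X\to[0,1]$ is
\[
\Psi(f)=\tfrac23\,\E_\cT\max\{f(x_1),f(x_2),f(x_3)\}-\E_\nu f^2 .
\]
A {\em profile} is a non-decreasing function $\lambda:[0,1]\to[0,1]$ with integral $1/3$. We put $\Lambda(m)=3\int_0^m\lambda(u)\,du$. This function is convex and $3$-Lipschitz, and $\Lambda(1)=1$. The system is {\em $(\lambda,\eps)$-sound} if
\[
\E_\cT\big[b(x_1)b(x_2)b(x_3)\big]\ \ge\ \Lambda(\E_\nu b)-\eps
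\qquad\text{for every } b:X\to[0,1].
\]
In particular, a set that omits an $m$ fraction of $X$, measured by $\nu$, then misses at least a $\Lambda(m)-\eps$ fraction of the triples. We need two profiles. Below, $\Phi$ and $\phi$ are the standard normal distribution function and density.
\begin{itemize}
\item The {\em product profile} is $\lambda_0(u)=u^2$. It has $\Lambda_0(m)=m^3$ and $\int_0^1\lambda_0^2=1/5$.

\item The {\em Gaussian profile} is given by $\lambda_1(\Phi(z))=\max\{0,\,2\Phi(\sqrt3z)-1\}$. Let $N,N',N''$ be independent standard normals. The variables $N_1=N$ and $N_{2,3}=-\frac12N\pm\frac{\sqrt3}2N'$ are standard normals with pairwise correlation $-1/2$. The first is the largest exactly when $|N'|\le\sqrt3N$, and given $N=z$ this has probability $\lambda_1(\Phi(z))$. By symmetry, $\lambda_1$ is a profile and
\begin{equation}\label{Lambda1}
\Lambda_1(\Phi(z))=\Pr[N_1\le z,\ N_2\le z,\ N_3\le z].
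\end{equation}
The variables $\sqrt3N-N'$ and $\sqrt3N-N''$ have correlation $3/4$. Sheppard's formula for the product of their signs gives
\begin{equation}\label{square}
\int_0^1\lambda_1^2=\tfrac12\,\E\big(2\Phi(\sqrt3N)-1\big)^2
=\tfrac1\pi\arcsin\tfrac34\approx0.26995 .
\end{equation}
\end{itemize}

\subsection{Motivation}

CC asks for the partition that best explains noisy pairwise judgements of similarity, with the number of clusters left free. It arose in the clustering of gene expression data~\cite{BSY99,SST04}, where it is called cluster editing, and in machine learning~\cite{BBC04}.

Its upper bounds have improved steadily. Ratios of $4$, $2.5$, $2.06$ and $1.994$ appear in~\cite{CGW05,ACN08,CMSY15,CLN22}. Cao et al.~\cite{C+24} introduced the cluster LP, obtained a ratio below $1.49$ from it, and showed that its integrality gap is at least $4/3$. Garc\'ia-Soriano and Schohn~\cite{GS26} recently reached $1.387$.

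Lower bounds have moved much less. APX-hardness was shown in~\cite{CGW05}, and the first explicit constant was the $24/23$ of~\cite{C+24}. The variant that forbids edge insertions is now known to be as hard to approximate as vertex cover~\cite{CX26}, but that hardness cannot carry over to CC in view of the ratios above.

\section{Problems and Inequalities Used in the Reductions}

We call a problem $r$-inapproximable under an assumption if that assumption rules out a polynomial-time algorithm with ratio $r$. The following known statements are all that our proofs use.

\paragraph{Label Cover}
An instance is a bipartite multigraph with sides $U$ and $V$, and a map $\pi_e:[R]\to[R']$ for each edge $e=(u,v)$. A labeling $\ell$ gives labels from $[R']$ to $U$ and from $[R]$ to $V$. It satisfies $e$ if $\pi_e(\ell(v))=\ell(u)$. The {\em value} is the largest fraction of edges that a labeling satisfies. For every $\delta>0$ there are $R,R'$ for which it is NP-hard to tell value $1$ from value at most $\delta$~\cite{ALMSS98,R98}.

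\paragraph{Unique Games}
Here $R=R'$ and all the $\pi_e$ are permutations. The Unique Games Conjecture (UGC)~\cite{K02} states that for every $\delta>0$ there is an $R$ for which it is NP-hard to tell value at least $1-\delta$ from value at most $\delta$. One may assume that all vertices of $U$ have the same degree~\cite{KR08}.

A proof of the conjecture has been reported in 2026, as have proofs of its main consequences for Max-Cut and vertex cover~\cite{O26}. We have not checked that work, so we keep the hypothesis explicit. If UGC is granted, Theorem~\ref{ug} needs only P$\ne$NP.

\paragraph{Slepian's inequality~\cite{S62}}
Let $N_1,N_2,N_3$ be jointly Gaussian standard normals with common correlation $\rho\in[-\frac12,0]$. Then
\[
P_\rho(z_1,z_2,z_3)=\Pr[N_1\le z_1,\ N_2\le z_2,\ N_3\le z_3]
\]
is non-decreasing in $\rho$.

\paragraph{Hypercontractivity~\cite[Chapter 10]{OD14}}
Give $\{0,1\}^R$ the product measure in which each bit is $1$ with probability $1/3$. Put $\chi(a)=(3a-1)/\sqrt2$. The products $\chi_S(y)=\prod_{j\in S}\chi(y(j))$ form an orthonormal basis. A {\em $\tau$-noisy copy} of $y$ keeps each bit independently with probability $\tau$, and otherwise redraws it from the same measure. Averaging over such copies defines an operator $T_\tau$ with $T_\tau\chi_S=\tau^{|S|}\chi_S$. The influence of coordinate $j$ on $F$ is $\Inf_j(F)=\sum_{S\ni j}\widehat F(S)^2$.

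For $q>2$ and $0\le\tau\le(q-1)^{-1/2}3^{1/q-1/2}$ we have $\|T_\tau F\|_q\le\|F\|_2$. Thus for every $\tau<1$ this inequality holds with some $q\in(2,3]$ that does not depend on $R$.

\subsection{Our Results and Techniques}

Table~\ref{results} places our two bounds beside the earlier one.

\begin{table}[h]
\centering\small
\begin{tabular}{||l||c|c|c||c|c||}
\hline
& Inapproximability & Assumption & Reduction from & $\sigma_{\rm yes}$ & $\sigma_{\rm no}$\\
\hline\hline
Cao et al.~\cite{C+24} & $24/23-\eps$ & NP$\not\subseteq$BPP & Label Cover & $7/30$ & $1/5$\\
Theorem~\ref{np} & $21/20-\eps$ & P$\ne$NP & Label Cover & $5/21$ & $1/5$\\
Theorem~\ref{ug} & $1.095$ & UGC, P$\ne$NP & Unique Games & $1/3$ & $\frac1\pi\arcsin\frac34$\\
\hline
\end{tabular}
\caption{\label{results}\small Lower bounds for CC. The numbers $\sigma_{\rm yes}$ and $\sigma_{\rm no}$ bound the total gain, as a fraction of $|E(G)|$, in yes- and no-instances. Each constant comes from $(1-\sigma_{\rm no})/(1-\sigma_{\rm yes})$. The best upper bound known to us is $1.387$~\cite{GS26}.}
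\end{table}

\paragraph{From a test to cliques}
Our reductions resemble the scheme that Ashley et al.~\cite{A+09} used for triangle packing. They pass directly from H\aa stad's equations~\cite{H01} to a packing instance by three maps: one for instances, one for solutions, and one that normalizes an arbitrary packing. Their consistency gadgets are line graphs, in which each node of an amplifier becomes a triangle.

We have three similar maps, with large cliques in place of triangles. Each variable becomes a clique, and each constraint becomes a node shared by three cliques. No amplifier is needed, since the gain of a clique is quadratic in its size and therefore already penalizes using a variable only in part. Line graphs of $3$-uniform hypergraphs were first used for CC by Cao et al.~\cite{C+24}, whose work is the closest to ours. Lemma~\ref{transform} is a deterministic version of their step that works for every profile. Our improvements come from the triple systems we feed into it.

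\paragraph{The bound $21/20$}
Cao et al.\ take their hypergraph from Cohen-Addad, Karthik and Lee~\cite{CKL22}. It comes from H\aa stad's test over GF$(2)$, run between the layers of a multilayered Label Cover~\cite{DGKR05}. In a yes-instance, a quarter of the nodes are claimed by three selected cliques at once. We run the test over GF$(2^r)$. The second bit then settles most of these conflicts, the third bit most of those that remain, and so on. The no-instances keep the product profile.

\paragraph{The bound $1.095$}
Here we remove the conflicts altogether, by testing that {\em exactly one} of three bits is set. The queries are then negatively correlated, which also helps the no-instances. We show that they are helped only up to the Gaussian profile.

The reduction has the standard form of~\cite{KKMO07,Ra08}. Its analysis needs a three-function inequality of the type of Borell~\cite{B85} and of Majority is Stablest~\cite{MOO10}. For non-negative correlations, Gaussian inequalities of this type are in~\cite{IM12,N14}. We use Neeman's Hessian calculation~\cite{N14} with the opposite sign, together with the coordinate-by-coordinate argument of De, Mossel and Neeman~\cite{DMN16}. Both are written out in full.

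\section{Transforming Triple Systems into Graphs}

\begin{Lemma}\label{transform}
For every fixed $0<\eps<1$, a deterministic polynomial-time algorithm maps a triple system to a graph $G$ and a number $Z>0$ with the following properties.

\noindent{\bf (a)} $\OPT(G)\le(1-\Psi(f)+\eps)Z$ for every $f:X\to[0,1]$.

\noindent{\bf (b)} If the system is $(\lambda,\eps)$-sound, then $\OPT(G)\ge\big(1-\int_0^1\lambda^2-2\eps\big)Z$.
\end{Lemma}

\begin{proof}
{\bf Plan of the proof.}
The instance transformation builds a nearly regular hypergraph with small codegrees and takes its line graph. The solution transformation turns $f$ into a clustering by cliques. The normalization turns any clustering into a clustering by cliques, at a small loss. Soundness then bounds the gain of such a clustering.

\step{Instance transformation.}
Let $\theta\le\eps/100$ be the reciprocal of an integer, and set
\[
\eta=\theta^2,\qquad K=6/\eta,\qquad Q=2(3M)^3/\eta,\qquad D=K^2Q .
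\]
Replace each $x\in X$ by $Kd_x$ {\em copies}. The set $W$ of all copies has size $n=3MK$, and a uniform member of $W$ is a copy of $x$ with probability $\nu(x)$.

For each $(x_1,x_2,x_3)\in\cT$ and each choice of copies $w_i$ of $x_i$, form a {\em candidate} $(w_1,w_2,w_3)$ of weight $Q/(d_{x_1}d_{x_2}d_{x_3})$. The candidates of one triple weigh $K^3Q$ together, so the total weight is $nD/3$. Drawing a candidate by weight is the same as drawing a uniform triple and then three independent uniform copies.

Discard the candidates that repeat a copy. They carry at most a $3/K=\eta/2$ fraction of the weight. Replace every other candidate by as many parallel hyperedges $\{w_1,w_2,w_3\}$ as the integer part of its weight. Every weight is at least $2/\eta$, so rounding loses at most a further $\eta/2$ fraction. Call the resulting multiset $\cH$. For every $f:W\to[0,1]$,
\begin{equation}\label{sample}
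\frac{nD}3\big(\E\max\nolimits_i f(w_i)-\eta\big)\ \le\ \sum_{e\in\cH}\max_{w\in e}f(w)\ \le\ \frac{nD}3\,\E\max\nolimits_i f(w_i),
\end{equation}
where $\E$ refers to a candidate drawn by weight. In particular, $(1-\eta)nD\le3|\cH|\le nD$.

Fix a copy $w$ of $x$ and one occurrence of $x$ in a triple. The candidates of that triple with $w$ in that position weigh $D/d_x$. At most a $2/K$ fraction of them contain a given second copy $w'$. Summing over the $d_x$ occurrences, the degrees and codegrees of $\cH$ satisfy
\[
\deg(w)\le D,\qquad \deg(w,w')\le\eta D\quad(w\ne w').
\]

The nodes of $G$ are the members of $\cH$, and two nodes are adjacent if they intersect. There are $O(M^4)$ nodes. Put $Z=nD^2/2$. Clearly $|E(G)|\le Z$. Two hyperedges that meet in $s\in\{1,2,3\}$ copies have $s-\binom s2\le1$, and therefore
\begin{align*}
2|E(G)|&\ge\sum_w\deg(w)^2-\sum_w\deg(w)-\sum_{\{w,w'\}}\deg(w,w')^2\\
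&\ge(1-\eta)^2nD^2-nD-\eta nD^2 .
\end{align*}
Since $D\ge1/\eta$, we obtain
\begin{equation}\label{edges}
(1-4\eta)Z\le|E(G)|\le Z .
\end{equation}

\step{Solution transformation.}
Given $f:X\to[0,1]$, give each copy of $x$ the value $f(x)$. Assign each hyperedge to one of its copies of largest value. The $s_w$ hyperedges assigned to $w$ form a clique, which we make a cluster. From $s_w^2\ge2Ds_wf(w)-D^2f(w)^2$ and~(\ref{sample}),
\[
\sum_ws_w^2\ \ge\ 2D\sum_{e\in\cH}\max_{w\in e}f(w)-nD^2\,\E_\nu f^2\ \ge\ nD^2\big(\Psi(f)-\tfrac23\eta\big).
\]
As $\sum_ws_w\le nD/3$, the total gain $\sum_w\binom{s_w}2$ is at least $(\Psi(f)-\eta)Z$. With (\ref{cost}) and~(\ref{edges}), this proves {\bf (a)}.

\step{Normalization.}
Take any clustering, and a cluster $C$ with $c$ nodes and positive gain. Let $a_w\le D$ count the members of $C$ that contain $w$, so that $\sum_wa_w=3c$. At most $\sum_w\binom{a_w}2$ edges lie inside $C$. Hence
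\begin{equation}\label{gain}
2\,\gain(C)\le2\sum_wa_w^2-c^2 .
\end{equation}
The right side is at most $6Dc-c^2$, so $c\le6D$.

Call $w$ {\em heavy} for $C$ if $a_w>\theta D$. At most $3c/(\theta D)\le18/\theta$ copies are heavy. Assign a member of $C$ to $w$ if $w$ is its only heavy copy, and let $s_w(C)$ count the members so assigned.

For heavy $w$, every member that contains $w$ and is not assigned to it contains a second heavy copy. Thus $a_w-s_w(C)\le(18/\theta)\eta D=18\theta D$. The same bound is trivial if $w$ is not heavy. It follows that $a_w^2-s_w(C)^2\le36\theta Da_w$ for every $w$. Also $\sum_ws_w(C)^2\le c^2$. Substituting both facts in~(\ref{gain}),
\[
2\,\gain(C)\le\sum_ws_w(C)^2+216\,\theta Dc .
\]
Let $s_w$ be the sum of $s_w(C)$ over the clusters of positive gain, and define $f(w)=s_w/D\in[0,1]$. The cluster sizes add up to at most $nD/3$, so
\begin{equation}\label{normal}
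\sum_C\gain(C)\le\big(\E_Wf^2+72\theta\big)Z ,
\end{equation}
where $\E_W$ is the uniform average over $W$.

\step{Bounding the gain.}
Each hyperedge is assigned at most once, and only to a copy that it contains. By~(\ref{sample}),
\[
nD\,\E_Wf^2=\sum_ws_wf(w)\le\frac{nD}3\,\E\max\nolimits_if(w_i).
\]
Consequently $\E_Wf^2\le\frac23\E\max_if(w_i)-\E_Wf^2$.

For $t\in[0,1]$ let $b_t(x)$ be the fraction of copies $w$ of $x$ with $f(w)\le t$, and put $m_t=\E_\nu b_t$. The three copies in a candidate are independent given the triple. Soundness therefore gives
\[
\Pr\big[\max\nolimits_if(w_i)>t\big]=1-\E_\cT\big[b_t(x_1)b_t(x_2)b_t(x_3)\big]\le3\int_{m_t}^1\lambda(u)\,du+\eps .
\]
Moreover $\E_Wf^2=\int_0^12t(1-m_t)\,dt$. Hence
\begin{align*}
\E_Wf^2&\le\int_0^1\!\!\int_{m_t}^12\big(\lambda(u)-t\big)\,du\,dt+\eps\\
&\le\int_0^1\!\!\int_0^12\max\{\lambda(u)-t,0\}\,dt\,du+\eps=\int_0^1\lambda^2+\eps .
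\end{align*}
Since $4\eta+72\theta\le\eps$, this together with (\ref{cost}), (\ref{edges}) and~(\ref{normal}) proves {\bf (b)}.
\end{proof}

\section{Inapproximability Result from Label Cover}

\begin{Theorem}\label{np}
For every $\eps>0$ it is NP-hard, given $G$ and $Z$, to tell $\OPT(G)\le(\frac{16}{21}+2\eps)Z$ from $\OPT(G)\ge(\frac45-2\eps)Z$. Hence CC is $r$-inapproximable for every constant $r<21/20$, assuming P$\,\ne\,$NP.
\end{Theorem}

\begin{proof}
{\bf Plan of the proof.}
We may assume $\eps<1$. We map Label Cover to a triple system that has a function of score at least $5/21-\eps$ if the value is $1$, and is $(\lambda_0,\eps)$-sound if the value is at most $\delta$. Lemma~\ref{transform} then gives the theorem. Fix integers $r,h$, a rational $\gamma>0$ and a number $\delta>0$ so that each of
\[
2^{1-r},\qquad\gamma,\qquad1/h,\qquad\sqrt{\delta/(2\gamma)}
\]
is at most $\eps/2$. Put $L=2^h$ and $\Gamma=\{0,1\}^r$, the additive group of GF$(2^r)$.

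\step{The layers.}
Draw $L$ independent uniform edges $e_i=(u_i,v_i)$. For $0\le s<L$, the {\em question} of layer $s$ and its label set are
\[
q_s=(u_1,\dots,u_s,v_{s+1},\dots,v_L),\qquad\Sigma_s=[R']^s\times[R]^{L-s}.
\]
For $s<s'$, let $\pi:\Sigma_s\to\Sigma_{s'}$ apply $\pi_{e_i}$ in the coordinates $s<i\le s'$ and keep the other coordinates.

If the value is $1$, labeling each question coordinatewise makes $\pi$ map the label of $q_s$ to that of $q_{s'}$ always. If the value is at most $\delta$, then for fixed $s<s'$ no labeling of the questions achieves this with probability above $\delta$. To see this, fix all edges but $e_{s+1}$. Coordinate $s+1$ of the two labels is then a labeling of $V$ and $U$, and it must satisfy $e_{s+1}$.

\step{The triple system.}
The elements are the pairs $(q,g)$, where $q$ is a question of some layer $s$ and $g\in\Gamma^{\Sigma_s}$. A triple is drawn as follows.
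\begin{enumerate}
\item Draw the edges $e_1,\dots,e_L$.
\item Draw $k$ uniformly from $\{1,\dots,h\}$. Cut $\{0,\dots,L-1\}$ into consecutive intervals of length $2^k$, and draw one of them, $I$, uniformly. Draw $s$ uniformly from the left half of $I$, and $s'$ independently from the right half.
\item Draw $g\in\Gamma^{\Sigma_s}$ and $g'\in\Gamma^{\Sigma_{s'}}$ uniformly. Draw $\xi\in\Gamma^{\Sigma_s}$ by making each entry independently $0$ with probability $1-\gamma$, and uniform otherwise.
\item Output $\big((q_s,g),\ (q_s,\,g+g'\circ\pi+\xi),\ (q_{s'},g')\big)$.
\end{enumerate}
All parameters are constants, so this distribution can be listed as a multiset of polynomial size.

\step{Instances of value $1$.}
For $a\in\Gamma$ let $z(a)$ be the number of leading zeros of $a$, and let $F(a)=1-2^{-z(a)}$. Define $f(q,g)=F(g(\ell(q)))$, where $\ell$ is the coordinatewise labeling above. A triple evaluates $F$ at three points $a_1,a_2,a_3$, each uniform in $\Gamma$. With probability at least $1-\gamma$ we have $\xi(\ell(q_s))=0$. Given this event, $(a_1,a_2,a_3)$ is a uniform solution of $a_1+a_2+a_3=0$.

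For such a solution and $j<r$, the event that $z(a_1)=j$ and $z(a_2)<j$ has probability $2^{-j-1}(1-2^{-j})$. It forces $z(a_3)=z(a_2)$, so $a_1$ is the unique maximizer of $F$. The three positions are symmetric. Writing $S=\sum_{j<r}2^{-j-1}(1-2^{-j})^2$, we get
\[
\E_\cT\max\nolimits_if(x_i)\ge3(1-\gamma)S,\qquad\E_\nu f^2\le S+2^{-r}.
\]
The infinite series has sum $\frac12\left(2-\frac83+\frac87\right)=\frac5{21}$, so $\frac5{21}-2^{-r}\le S\le\frac5{21}$. Hence $\Psi(f)\ge\frac5{21}-2^{1-r}-\gamma\ge\frac5{21}-\eps$.

\step{Instances of value at most $\delta$: the Fourier terms.}
Let $b:X\to[0,1]$. Fix the edges and $s,s'$, and put $B=b(q_s,\cdot)$ and $B'=b(q_{s'},\cdot)$. Expand both in the characters $g\mapsto(-1)^{\sum_\beta\langle\alpha(\beta),g(\beta)\rangle}$, where $\alpha$ maps labels to $\Gamma$. Let $|\alpha|$ be the size of the support of $\alpha$, and let $(\pi_+\alpha)(\beta')=\sum_{\beta:\pi(\beta)=\beta'}\alpha(\beta)$. Then
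\[
\E\big[B(g)\,B(g+g'\circ\pi+\xi)\,B'(g')\big]=\sum_\alpha\widehat B(\alpha)^2\,\widehat{B'}(\pi_+\alpha)\,(1-\gamma)^{|\alpha|}.
\]
The terms with $\pi_+\alpha=0$ are non-negative, and they include $\widehat B(0)^2\widehat{B'}(0)$. Let $\Xi$ be the sum of the other terms. By Cauchy--Schwarz, $\sum_\alpha\widehat B(\alpha)^2\le1$ and $(1-\gamma)^{2|\alpha|}\le1/(2\gamma|\alpha|)$,
\[
\Xi^2\le\frac1{2\gamma}\sum_{\alpha:\,\pi_+\alpha\ne0}\frac{\widehat B(\alpha)^2\,\widehat{B'}(\pi_+\alpha)^2}{|\alpha|}.
\]
Now label each question $q$ independently. Draw $\alpha$ with probability $\widehat{b(q,\cdot)}(\alpha)^2$ and take a uniform label from its support. If $\alpha=0$ or nothing is drawn, take any label. Every label in the support of $\pi_+\alpha$ has a preimage in the support of $\alpha$. So the last sum is at most the probability that $\pi$ maps the label of $q_s$ to that of $q_{s'}$. Averaged over the edges, this is at most $\delta$. Thus $\E|\Xi|\le\sqrt{\delta/(2\gamma)}\le\eps/2$.

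\step{Instances of value at most $\delta$: the main term.}
Fix the edges, and let $m_s\in[0,1]$ be the mean of $b(q_s,\cdot)$. Let $A$ and $A'$ be the averages of $m_s$ over the left and right halves of $I$. Given $I$, the main term $m_s^2m_{s'}$ has expectation at least $A^2A'$. With $\bar A=(2A+A')/3$ and $\Delta=A-A'$,
\[
A^2A'=\bar A^3-\tfrac13\bar A\Delta^2-\tfrac2{27}\Delta^3\ \ge\ \bar A^3-\Delta^2 .
\]
The averages of $m_s$ over the nested intervals that contain a uniform layer form a martingale, whose increments are $\pm\Delta/2$. Therefore $\sum_{k=1}^h\E[\Delta^2/4\mid k]$ is the variance of $m_s$ over a uniform layer, which is at most $1/4$. Hence $\E\Delta^2\le1/h\le\eps/2$.

Finally, average over the edges as well. Then $\E\bar A=\E_\nu b$, and Jensen's inequality gives
\[
\E_\cT\big[b(x_1)b(x_2)b(x_3)\big]\ge\E\bar A^3-\E\Delta^2-\E|\Xi|\ge(\E_\nu b)^3-\eps .
\]
So the system is $(\lambda_0,\eps)$-sound.
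\end{proof}

\section{Inapproximability Result from Unique Games}

\begin{Theorem}\label{ug}
Assume UGC, and let $\sigma=\frac1\pi\arcsin\frac34$. For every $\eps>0$ it is NP-hard, given $G$ and $Z$, to tell $\OPT(G)\le(\frac23+2\eps)Z$ from $\OPT(G)\ge(1-\sigma-2\eps)Z$. Hence, unless P$\,=\,$NP, CC is $r$-inapproximable for every constant $r<\frac32(1-\sigma)=1.0950\ldots$
\end{Theorem}

\noindent{\bf Plan of the proof.}
Fix $\tau\in(0,1)$. Draw $y_1^0,y_2^0,y_3^0\in\{0,1\}^R$ by choosing, independently for each coordinate, a uniform one of the three strings to hold a $1$ there, while the other two hold $0$. Let $y_1,y_2,y_3$ be independent $\tau^3$-noisy copies of these strings. We call $(y_1,y_2,y_3)$ the {\em test distribution}. Each $y_i$ has the $1/3$-biased measure.

A single coordinate covers almost every test triple, and so has score close to $1/3$. Lemma~\ref{hessian} is a convexity property of Gaussian probabilities. Lemma~\ref{low} deduces from it that a function with no influential coordinate obeys the Gaussian profile. The reduction then combines the test with Unique Games.

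For $\rho\in[-\frac12,0]$ define
\[
J_\rho(p_1,p_2,p_3)=P_\rho\big(\Phi^{-1}(p_1),\Phi^{-1}(p_2),\Phi^{-1}(p_3)\big)
\]
on $(0,1)^3$. By Slepian's inequality and~(\ref{Lambda1}),
\begin{equation}\label{slepian}
J_\rho(p_1,p_2,p_3)\le p_1p_2p_3,\qquad J_\rho(m,m,m)\ge\Lambda_1(m).
\end{equation}
For $\rho>-\frac12$ the covariance matrix is non-singular, so $J_\rho$ is smooth.

\begin{Lemma}\label{hessian}
Let $-\frac12<\rho\le0$ and $J=J_\rho$. At every point of $(0,1)^3$ and for all $a\in\mathbb R^3$,
\[
\sum_ia_i^2\,\partial_{ii}J+\rho\sum_{i\ne j}a_ia_j\,\partial_{ij}J\ \ge\ 0 .
\]
\end{Lemma}

\begin{proof}
Write $P=P_\rho$. The pair $(N_2-\rho N_1,\,N_3-\rho N_1)$ is independent of $N_1$. If $H$ is its distribution function, then
\[
\partial_1P(z)=\phi(z_1)\,H(z_2-\rho z_1,\ z_3-\rho z_1).
\]
Differentiating once more shows that $\partial_{12}P,\partial_{13}P\ge0$ and
\[
\partial_{11}P=-z_1\,\partial_1P-\rho\,(\partial_{12}P+\partial_{13}P).
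\]
The same holds for the other two indices.

Put $p_i=\Phi(z_i)$ and $\phi_i=\phi(z_i)$. The chain rule gives $\partial_{ij}P=\phi_i\phi_j\,\partial_{ij}J$ for $i\ne j$, and $\partial_{ii}P=\phi_i^2\,\partial_{ii}J-z_i\,\partial_iP$. Hence $\phi_i^2\,\partial_{ii}J=-\rho\sum_{j\ne i}\partial_{ij}P$. With $c_i=a_i/\phi_i$, the expression in the lemma equals
\[
-\rho\sum_{i<j}(c_i-c_j)^2\,\partial_{ij}P\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{low}
For all $\tau,\eps\in(0,1)$ there is a $\vartheta>0$ with the following property. For every $R$ and every $B:\{0,1\}^R\to[0,1]$ with $\max_j\Inf_j(T_\tau B)\le\vartheta$, the test distribution satisfies
\[
\E\big[B(y_1)B(y_2)B(y_3)\big]\ge\Lambda_1(\E B)-\eps .
\]
\end{Lemma}

\begin{proof}
{\bf Smoothing.}
Put $\kappa=\eps/12$ and $\widetilde B=\kappa+(1-2\kappa)B$. Then $|\widetilde B-B|\le\kappa$, so replacing $B$ by $\widetilde B$ changes each side of the inequality by at most $3\kappa$. It suffices to prove it for $\widetilde B$ with error $\eps/2$.

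Let $B_1=T_\tau\widetilde B$ and $F=T_\tau B_1$. Then $F$ takes values in $[\kappa,1-\kappa]$, its mean is $m=\E\widetilde B$, and all influences of $B_1$ are at most $\vartheta$.

Generate $y_i$ in two steps: let $w_i$ be a $\tau$-noisy copy of $y_i^0$, and $y_i$ a $\tau^2$-noisy copy of $w_i$. For $i\ne j$ and each coordinate $t$ we have $\E[\chi(y_i^0(t))\chi(y_j^0(t))]=-\frac12$, and so
\[
\E\big[\chi(w_i(t))\,\chi(w_j(t))\big]=\rho,\qquad\text{where }\rho=-\tau^2/2\in(-\tfrac12,0).
\]
With $J=J_\rho$, inequality~(\ref{slepian}) gives
\begin{equation}\label{toJ}
\E\prod_i\widetilde B(y_i)=\E\prod_iF(w_i)\ \ge\ \E\,J\big(F(w_1),F(w_2),F(w_3)\big).
\end{equation}

\step{Exposing one coordinate at a time.}
For a function $H$ on $\{0,1\}^R$ put
\[
H^{[t]}=\sum_{S\subseteq[t-1]}\widehat H(S\cup\{t\})\,\chi_S .
\]
Let $Y_i^t=\E[F(w_i)\mid w_i(1),\dots,w_i(t)]$ and $Y^t=(Y_1^t,Y_2^t,Y_3^t)$. Then $Y^0=(m,m,m)$ and $Y^R=(F(w_1),F(w_2),F(w_3))$. Every $Y^t$ lies in the cube $[\kappa,1-\kappa]^3$, and
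\[
Y_i^t-Y_i^{t-1}=a_i\,\chi(w_i(t)),\qquad a_i=F^{[t]}(w_i).
\]
These increments are at most $1$ in absolute value and $\chi(1)=\sqrt2$, so $|F^{[t]}|\le1$.

Condition on the first $t-1$ coordinates of all three strings. This fixes $Y^{t-1}$ and the $a_i$. The three increments then have mean $0$, variances $a_i^2$ and covariances $\rho a_ia_j$. In the Taylor expansion of $J(Y^t)$ about $Y^{t-1}$, the linear term thus has mean $0$, and the quadratic term has non-negative mean by Lemma~\ref{hessian}. The third derivatives of $J$ are bounded on the cube, and $|\chi|\le\sqrt2$. So, for a constant $C$ that depends only on $\tau$ and $\kappa$,
\[
\E J(Y^t)\ge\E J(Y^{t-1})-C\,\E\big|F^{[t]}\big|^3 .
\]

\step{Summing the errors.}
Take $q\in(2,3]$ from the hypercontractive inequality for $\tau$. Since $F^{[t]}=\tau\,T_\tau B_1^{[t]}$ and $|F^{[t]}|\le1$,
\[
\E\big|F^{[t]}\big|^3\le\big\|F^{[t]}\big\|_q^q\le\big\|B_1^{[t]}\big\|_2^q .
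\]
We have $\|B_1^{[t]}\|_2^2\le\Inf_t(B_1)\le\vartheta$ and $\sum_t\|B_1^{[t]}\|_2^2\le1$. The errors therefore add up to at most $C\vartheta^{(q-2)/2}$, which is at most $\eps/2$ for small enough $\vartheta$. By~(\ref{slepian}), the right side of~(\ref{toJ}) is at least $J(m,m,m)-\eps/2\ge\Lambda_1(m)-\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ug}]
We may assume $\eps<1$. Choose a rational $\tau<1$ with $1-\tau^3\le\eps/2$. Let $\vartheta$ be given by Lemma~\ref{low} for $\tau$ and $\eps/2$. Choose $\delta\le\eps/4$ so that
\[
\frac{4\delta}{(1-\tau^2)\vartheta^2}\le\frac\eps2 .
\]

\step{The triple system.}
Given a unique game with all degrees in $U$ equal, let $X=V\times\{0,1\}^R$. Draw a uniform $u\in U$, three independent uniform edges $e_i=(u,v_i)$ at $u$, and $(y_1,y_2,y_3)$ from the test distribution. Output
\[
\big((v_1,\,y_1\circ\pi_{e_1}),\ (v_2,\,y_2\circ\pi_{e_2}),\ (v_3,\,y_3\circ\pi_{e_3})\big).
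\]
This distribution can be listed as a multiset of polynomial size.

\step{Games of value at least $1-\delta$.}
Let $\ell$ be an optimal labeling and put $f(v,y)=y(\ell(v))$. Then $\E_\nu f^2=1/3$. With probability at least $1-3\delta$ all three edges are satisfied, and then $f$ takes the values $y_i(\ell(u))$ on the triple. One of the bits $y_i^0(\ell(u))$ is $1$, and the noise keeps it with probability $\tau^3$. Hence
\[
\Psi(f)\ge\tfrac23(\tau^3-3\delta)-\tfrac13\ge\tfrac13-\eps .
\]

\step{Games of value at most $\delta$.}
Let $b:X\to[0,1]$ and $b_v=b(v,\cdot)$. Define $B_u(y)=\E\,b_v(y\circ\pi_e)$, the average being over the edges $e=(u,v)$ at $u$. The three edges are independent given $u$, so
\[
\E_\cT\big[b(x_1)b(x_2)b(x_3)\big]=\E_u\,\E\big[B_u(y_1)B_u(y_2)B_u(y_3)\big],
\qquad\E_\nu b=\E_u\E B_u .
\]
Call $u$ {\em influential} if $\Inf_j(T_\tau B_u)>\vartheta$ for some $j$, and label it with such a $j$. Give each $v\in V$ a uniform label from the list
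\[
\{k:\ \Inf_k(T_\tau b_v)\ge\vartheta/2\}.
\]
Label all remaining vertices, including those with an empty list, arbitrarily. The influences of $T_\tau b_v$ add up to at most $\max_kk\tau^{2k}\le1/(1-\tau^2)$. So each list has at most $2/((1-\tau^2)\vartheta)$ entries.

Influence is a convex functional, and it is at most $1$ for the functions in question. If $u$ is influential with label $j$, then the average of $\Inf_{\pi_e^{-1}(j)}(T_\tau b_v)$ over the edges at $u$ exceeds $\vartheta$. Thus $\pi_e^{-1}(j)$ is in the list of $v$ for at least a $\vartheta/2$ fraction of these edges. The expected fraction of satisfied edges is therefore at least
\[
\Pr[u\text{ is influential}]\cdot\frac{(1-\tau^2)\vartheta^2}4 .
\]
This is at most $\delta$, so at most an $\eps/2$ fraction of $U$ is influential.

Apply Lemma~\ref{low} to every other $u$. Since $\Lambda_1$ is convex and at most $1$,
\[
\E_\cT\big[b(x_1)b(x_2)b(x_3)\big]\ge\E_u\Lambda_1(\E B_u)-\eps\ge\Lambda_1(\E_\nu b)-\eps .
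\]
So the system is $(\lambda_1,\eps)$-sound. Lemma~\ref{transform} and~(\ref{square}) complete the proof.
\end{proof}

\section{Conclusion and Further Research}

We raised the inapproximability constant of correlation clustering from $24/23$ to $21/20$ under P$\ne$NP, and to $1.095$ by a reduction from Unique Games. This does not determine the approximation threshold, which under UGC lies between $1.095$ and $1.387$. Can semidefinite programming beat the $4/3$ gap of the cluster LP on all graphs? And can a larger lower bound be obtained from graphs whose candidate clusters overlap substantially, a case that our line graphs exclude?

\begin{thebibliography}{99}\small

\bibitem{ACN08} N.~Ailon, M.~Charikar and A.~Newman. Aggregating inconsistent information: ranking and clustering. {\em J. ACM} 55(5), 2008.

\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM} 45(3), 1998.

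\bibitem{A+09} M.~Ashley, T.~Berger-Wolf, P.~Berman, W.~Chaovalitwongse, B.~DasGupta and M.-Y.~Kao. On approximating four covering and packing problems. {\em J. Comput. Syst. Sci.} 75(5), 2009; arXiv:1102.1006.

\bibitem{BBC04} N.~Bansal, A.~Blum and S.~Chawla. Correlation clustering. {\em Machine Learning} 56, 2004.

\bibitem{BSY99} A.~Ben-Dor, R.~Shamir and Z.~Yakhini. Clustering gene expression patterns. {\em J. Comput. Biol.} 6, 1999.

\bibitem{B85} C.~Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. {\em Z. Wahrsch. Verw. Gebiete} 70, 1985.

\bibitem{C+24} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman and L.~Vogl. Understanding the cluster linear program for correlation clustering. {\em STOC}, 2024.

\bibitem{CX26} Y.~Cao and Y.~Xu. Cluster deletion is as hard to approximate as vertex cover. arXiv:2608.04883, 2026.

\bibitem{CGW05} M.~Charikar, V.~Guruswami and A.~Wirth. Clustering with qualitative information. {\em J. Comput. Syst. Sci.} 71(3), 2005.

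\bibitem{CMSY15} S.~Chawla, K.~Makarychev, T.~Schramm and G.~Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. {\em STOC}, 2015.

\bibitem{CKL22} V.~Cohen-Addad, Karthik C.~S. and E.~Lee. Johnson coverage hypothesis: inapproximability of $k$-means and $k$-median in $\ell_p$-metrics. {\em SODA}, 2022.

\bibitem{CLN22} V.~Cohen-Addad, E.~Lee and A.~Newman. Correlation clustering with Sherali--Adams. {\em FOCS}, 2022.

\bibitem{DMN16} A.~De, E.~Mossel and J.~Neeman. Majority is stablest: discrete and SoS. {\em Theory of Computing} 12, 2016.

\bibitem{DGKR05} I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. {\em SIAM J. Comput.} 34(5), 2005.

\bibitem{GS26} D.~Garc\'ia-Soriano and A.~Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.

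\bibitem{H01} J.~H\aa stad. Some optimal inapproximability results. {\em J. ACM} 48(4), 2001.

\bibitem{IM12} M.~Isaksson and E.~Mossel. Maximally stable Gaussian partitions with discrete applications. {\em Israel J. Math.} 189, 2012.

\bibitem{K02} S.~Khot. On the power of unique 2-prover 1-round games. {\em STOC}, 2002.

\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? {\em SIAM J. Comput.} 37(1), 2007.

\bibitem{KR08} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\eps$. {\em J. Comput. Syst. Sci.} 74(3), 2008.

\bibitem{MOO10} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. {\em Ann. of Math.} 171, 2010.

\bibitem{N14} J.~Neeman. A multidimensional version of noise stability. {\em Electron. Commun. Probab.} 19, 2014.

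\bibitem{OD14} R.~O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{O26} OpenAI. A direct proof of optimal Max-Cut hardness; The factor-two hardness threshold for vertex cover. Preprints, github.com/openai/math, September 2026.

\bibitem{Ra08} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? {\em STOC}, 2008.

\bibitem{R98} R.~Raz. A parallel repetition theorem. {\em SIAM J. Comput.} 27(3), 1998.

\bibitem{SST04} R.~Shamir, R.~Sharan and D.~Tsur. Cluster graph modification problems. {\em Discrete Appl. Math.} 144, 2004.

\bibitem{S62} D.~Slepian. The one-sided barrier problem for Gaussian noise. {\em Bell System Tech. J.} 41, 1962.

\end{thebibliography}

\end{document}
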